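\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\title[Real zeros and quantization of growth]{Real zeros and quantization of growth for complex linear differential equations of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Bergweiler, Eremenko and Rempe proved that if $f''+Af=0$ has a basis of solutions with only real zeros, then a finite order of $A$ must be a multiple of $1/2$. They asked what happens for equations of higher order. We prove this quantization for equations of every order $n$ whose entire coefficients have order greater than $2$ and equal to their lower order. Without the last assumption, a multiple of $1/2$ lies between the lower order and the order. For real solutions of equations of order three and four, the order itself is always quantized. If the zeros are positive, the results hold for all orders greater than $1$. Every permitted value occurs for every $n$. The proof uses the joint subharmonic limits of the Wronskians of all subsets of the basis.
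\end{abstract}
\maketitle

\section{Introduction}

We consider equations
\begin{equation}\label{eq:ode}
 f^{(n)}+\sum_{j=0}^{n-2}A_j(z)f^{(j)}=0,\qquad n\ge2,
\end{equation}
with entire coefficients. Let $\mu$ and $\rho$ be the lower order and the order of $\sum_jT(r,A_j)$. We always assume $\rho<\infty$. When a coefficient is transcendental, a typical solution has very many zeros. For exponential-sum coefficients, Li~\cite{Li} has determined their distribution outside a pluripolar cone of initial values. We study the opposite situation, in which a whole basis is exceptional. We say that a basis has \emph{real zeros}, or \emph{positive zeros}, if all but finitely many zeros of its members are real, or positive.

For example, let $g_1,g_2$ be independent solutions of $g''+Ag=0$. The products
\begin{equation}\label{eq:sym}
 f_j=g_1^{n-j}g_2^{j-1},\qquad 1\le j\le n,
\end{equation}
have constant Wronskian and form a basis for an equation~\eqref{eq:ode}. The pair $g_{1,2}=\exp(-P\pm\int e^{2P})$, with $P$ a nonconstant polynomial, gives a zero-free basis with $\mu=\rho=\deg P$. The pairs constructed in~\cite[Theorem~1.3]{BER} give real bases with positive zeros and $\mu=\rho=3/2,\,5/2,\dots$; the orders can be read off from Lemma~\ref{lem:system} below.

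\medskip
\noindent\textbf{Main conclusion.}
If $\mu=\rho>2$ and~\eqref{eq:ode} has a basis with real zeros, then $2\rho$ is an integer. Thus the set of possible growth rates is the same for all $n$.

\subsection*{Quantization of the order}

\begin{theorem}\label{thm:all}
Let $n\ge2$. Suppose that $\rho>2$ and~\eqref{eq:ode} has a basis with real zeros, or that $\rho>1$ and it has a basis with positive zeros. Then the interval $[\mu,\rho]$ contains an integer multiple of $1/2$. In particular, $2\rho\in\Z$ whenever $\mu=\rho$.
\end{theorem}

Neither the coefficients nor the solutions are assumed to be real. For equations of order three and four we also remove the regularity assumption $\mu=\rho$.

\begin{theorem}\label{thm:four}
Let $n\le4$. Suppose that $\rho>2$ and~\eqref{eq:ode} has a basis with real zeros whose product is real on $\R$, or that $\rho>1$ and it has a basis with positive zeros. Then $2\rho\in\Z$.
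\end{theorem}

Both theorems are proved in Section~\ref{sec:main}. By~\eqref{eq:sym}, every value that they permit occurs for every $n$. Section~\ref{sec:questions} lists the cases that we have not settled.

\subsection*{Intermediate Wronskians}

For $n=2$, the product $E=f_1f_2$ of a normalized basis determines the equation, through the identity $4A=(E'/E)^2-2E''/E-E^{-2}$. For $n\ge3$ there is no such identity, and the Wronskians of subsets of the basis intervene. Our hypotheses say nothing about their zeros. For example, put
\[
 f_j=\exp\bigl(-2z+\epsilon^je^z-\tfrac12\epsilon^{2j}e^{2z}\bigr),\qquad \epsilon=e^{2\pi i/3},\quad j=1,2,3.
\]
The Wronskian in $s$ of the functions $\exp(\epsilon^js-\epsilon^{2j}s^2/2)$ is a polynomial of degree at most $3$. Their span contains functions vanishing to orders $0,1,5$ at $s=0$, so this polynomial is a nonzero multiple of $s^3$. Hence the $f_j$ form a zero-free basis with constant Wronskian. Yet each $W(f_i,f_j)$ has infinitely many nonreal zeros.

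We therefore pass to subharmonic limits of all these Wronskians at once. Jacobi's identity becomes a supermodularity relation in the limit. This relation forces the coefficients to be small beside certain curves on which $|f_1\cdots f_n|$ is close to $1$. It also forces the limiting characteristic roots to satisfy a reflection principle on these curves. The integer $2\rho$ is then a count of sectors.

\subsection*{Background and related work}

Hellerstein, Shen and Williamson~\cite{HSW} showed that $f''+Af=0$ has no basis with real zeros when $A$ is a nonconstant polynomial. Br\"uggemann~\cite{Br} and Steinmetz~\cite{St} extended this to all orders, proving a conjecture of Hellerstein and Rossi.

For transcendental $A$, the subject begins with Bank and Laine~\cite{BL}. Bergweiler and Eremenko~\cite{BE1,BE2} showed that a basis whose zeros have finite exponent of convergence is compatible with every order above $1/2$. So the location of the zeros is essential in our theorems. Langley~\cite{L1,L2} found sharp lower bounds for real zeros. Bergweiler, Eremenko and Rempe~\cite{BER} then determined all possible orders for $n=2$. Their proofs use the singularities of the inverse of the locally univalent function $f_2/f_1$. They posed the higher-order problem in~\cite[Remark~1.7]{BER}, and it is recalled in~\cite{Li}. We know of no earlier quantization theorem for transcendental coefficients and $n\ge3$.

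The method of subharmonic limits at P\'olya peaks comes from Eremenko and Sodin~\cite{ES,Er}. Eremenko and Zhang~\cite{EZ} recently applied it to Wronskians of holomorphic curves of finite lower order, and we use one of their lemmas. Our solution curves have infinite order, so $\log|f_j|$ has no limit in large parts of the plane. Most of our work goes into locating these parts.

\bigskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:limits} constructs the limits, and Section~\ref{sec:flat} treats those of linear growth. Section~\ref{sec:barriers} uses the real zeros to find curves on which the coefficients are small. Two longer proofs are deferred to Section~\ref{sec:aux}. The sector count is carried out in Section~\ref{sec:main}.

\section{Wronskians and subharmonic limits}\label{sec:limits}

The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. We write $x^\pm=\max\{\pm x,0\}$. For a disk $B$, the concentric disk with $t$ times the radius is $tB$. We pass to subsequences without comment. We use Nevanlinna theory as in~\cite{La}, Cartan's lemma and minimum modulus estimate~\cite[Chapter~I]{Le}, and the following facts. The first four are classical; see~\cite{Ha} for background.

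\begin{itemize}
\item[(P1)] (Ahlfors--Heins.) Let $s$ be subharmonic in $x=\Rea z>0$, with $|s|\le Cx$. Put $\alpha=\sup s/x$. Then $s(tz)/t\to\alpha x$ in $\Lloc$ as $t\to\infty$.
\item[(P2)] (Beurling.) Let $s\le M$ be subharmonic in $|z|<R$, and let $s\le0$ on a continuum joining $|z|=t$ to $|z|=R$. Then $s\le CM^+(t/R)^{1/2}$ in $|z|\le t$. Consequently, if subharmonic functions $s_k$ converge to $s$ in $\Lloc$, and $s_k\le o(1)$ on continua $K_k$ of diameter at least $c$, then $s\le0$ at all limit points of the $K_k$.
\item[(P3)] (Hardy--Littlewood.) If $s\ge0$ is subharmonic in a disk, then $s^{1/2}$ at the centre is at most $C$ times the area mean of $s^{1/2}$.
\item[(P4)] (Denjoy--Carleman--Ahlfors.) If $p$ nonconstant, nonnegative subharmonic functions in $\C$ are positive on disjoint sets and are $O(|z|^\sigma)$ at infinity, then $p\le2\sigma$.
\item[(P5)] (\cite[\S2.4]{EZ}.) Let $g_k$ be holomorphic, $N_k\to\infty$, and $N_k^{-1}\log|g_k|\to s$ in $\Lloc$. Then $N_k^{-1}g_k'/g_k\to2\partial s$ in $\Lloc$, and $N_k^{-l-1}(g_k'/g_k)^{(l)}\to0$ locally in measure for $l\ge1$.
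\end{itemize}

\subsection{Jacobi's identity}

A \emph{system} is a tuple of entire functions $f_1,\dots,f_n$ whose Wronskian $W$ is a nonzero monomial, and for which $E=f_1\cdots f_n$ and all $L_j=f_j'/f_j$ have finite order. We allow monomials in order to substitute $z^2$ for $z$. A system solves a monic equation whose coefficients $A_0,\dots,A_{n-1}$ are holomorphic in $\C\setminus\{0\}$, with $A_{n-1}=-W'/W$.

Put $[j]=\{1,\dots,j\}$. A \emph{cut} is a nonempty proper subset $I$ of $[n]$. Its \emph{cross pairs} are the elements of $I\times I^c$. Let $W_J$ be the Wronskian of $(f_j)_{j\in J}$, with $W_\varnothing=1$, and put
\[
 F_J=W_J\prod_{j\notin J}f_j,\qquad \Phi_I=W_IW_{I^c}=F_IF_{I^c}/E.
\]
These functions are entire. They have finite order, since $F_J/E$ is a differential polynomial in the $L_j$. We have $F_\varnothing=F_{\{j\}}=E$ and $F_{[n]}=W$. Write $Ji$ for $J\cup\{i\}$. For distinct $i,j\notin J$, Jacobi's identity $W(W_{Ji},W_{Jj})=\pm W_JW_{Jij}$ gives
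\begin{equation}\label{eq:jacobi}
 \Theta_{J,i,j}:=\pm\frac{F_{Jij}F_J}{F_{Ji}F_{Jj}}
 =L_j-L_i+\frac{F_{Jj}'}{F_{Jj}}-\frac{F_{Ji}'}{F_{Ji}}.
\end{equation}
Let $I,I'$ be disjoint, and order each of them arbitrarily. Let $J(i,j)$ consist of the predecessors of $i$ in $I$ and of $j$ in $I'$. Telescoping gives
\begin{equation}\label{eq:tele}
 \frac{F_{I\cup I'}E}{F_IF_{I'}}=\pm\prod_{i\in I,\ j\in I'}\Theta_{J(i,j),i,j}.
\end{equation}
For $I'=I^c$, the left side is $W/\Phi_I$.

Let $P_j$ be the canonical product of the zeros of $f_j$. The functions $G_j=L_j-P_j'/P_j$ are entire of finite order, and their sum is a polynomial. Put
\[
 \cV=\frac12\log\Bigl(1+\sum_{i<j}|G_i-G_j|^2\Bigr),\qquad
 S(r)=\log r+\frac1{2\pi}\int_0^{2\pi}\cV(re^{i\theta})\dd\theta.
\]
Then $S(r)\asymp\log r+\sum m(r,L_j)$. Let $\mathcal C=2+\sum|g'/g|$, where $g$ runs through the $F_J$ and $P_j$. The area mean of $\mathcal C$ on a disk of radius $s$ in $|z|\le r$ is at most $r^C(1+1/s)$ for large $r$. By~\eqref{eq:jacobi} and~\eqref{eq:tele},
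\begin{equation}\label{eq:bounds}
 |\Theta_{J,i,j}-(G_j-G_i)|\le\mathcal C,\qquad
 \max\bigl\{\log|F_J/E|,\ \log|W/F_J|\bigr\}\le C(\cV+\log\mathcal C).
\end{equation}

The differential operator of the system has the Frobenius factorization
\begin{equation}\label{eq:frob}
 \Bigl(\frac{\mathrm d}{\mathrm dz}-\eta_n\Bigr)\cdots\Bigl(\frac{\mathrm d}{\mathrm dz}-\eta_1\Bigr),\qquad
 \eta_j=L_j+\frac{F_{[j]}'}{F_{[j]}}-\frac{F_{[j-1]}'}{F_{[j-1]}}.
\end{equation}
Put $\cA=\max_j|A_j|^{1/(n-j)}$. Consider a disk of radius $s$ that omits $0$. Suppose that there $L_j=\lambda_j+p_j'/p_j$ with $\lambda_j,p_j$ holomorphic and $|\lambda_j|\le N/s$, where $N\ge1$. Suppose also that the area means of $|\log|p_j||$ and $|\log|F_J||$ are at most $N$. Then
\begin{equation}\label{eq:coef}
 \cA\le CN/s\quad\text{at the centre.}
\end{equation}
Indeed, expanding~\eqref{eq:frob} gives $\cA\le C(N/s+\sum|z-a|^{-1})$ on the concentric disk of radius $s/2$, with a sum over $O(N)$ zeros $a$. Now average the subharmonic function $\cA$.

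\begin{lemma}\label{lem:system}
A basis of~\eqref{eq:ode} with real zeros is a system, and $S(r)\asymp\log r+\sum_jT(r,A_j)$.
\end{lemma}

\begin{proof}
Clunie's lemma, applied to the Riccati form of~\eqref{eq:ode}, gives
\begin{equation}\label{eq:clunie}
 m(r,L_j)=O\Bigl(\sum_lT(r,A_l)+\log^+T(r,L_j)+\log r\Bigr)
\end{equation}
outside a set of finite measure. Also $N(r,L_j)\le T(r,E)+O(1)$, and $1/E$ is a differential polynomial in the $L_j$. Hence $m(r,1/E)=O(r^{\rho+1}+\log^+T(r,E))$ outside such a set.

We continue as in~\cite[\S2]{BER}. By Miles's theorem~\cite{Mi}, an entire function $E$ of infinite order with zeros on finitely many rays satisfies $N(r,1/E)=o(T(r,E))$ outside a set of logarithmic density zero. This would give $T(r,E)=O(r^{\rho+1})$ outside such a set, a contradiction. Thus $E$ and the $L_j$ have finite order. The comparison follows from~\eqref{eq:frob} and~\eqref{eq:clunie}, which now holds for all large $r$.
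\end{proof}

For any system, $\mu$ and $\rho$ will denote the lower order and the order of $S$.

\subsection{Configurations}

A \emph{configuration} on a domain consists of subharmonic functions $u$ and $v_{ij}=v_{ji}\ge0$, and locally integrable functions $w_J$ for $J\subset[n]$, with the following properties.
\begin{itemize}
\item[(a)] $w_\varnothing=w_{\{j\}}=0$ and $w_{[n]}=-u$.
\item[(b)] The functions $u+w_J$ and $\phi_I=u+w_I+w_{I^c}$ are subharmonic.
\item[(c)] $v_{ik}\le\max\{v_{ij},v_{jk}\}$, and $(w_{Jij}+w_J-w_{Ji}-w_{Jj})^+=v_{ij}$.
\end{itemize}
We put $V=\max v_{ij}$.

Configurations arise as follows. Compose the functions of a system with conformal maps depending on $k$, and divide by numbers $N_k\to\infty$. Suppose that the resulting versions of $\log|E|$ and $\cV$ are bounded in $\Lloc$, and those of $\log|W|$ and $\log\mathcal C$ tend to $0$. By~\eqref{eq:bounds} and subharmonic compactness, the versions of
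\[
 \log|E|,\quad \log^+|G_i-G_j|,\quad \log|F_J/E|,\quad \log|\Phi_I|,\quad \cV
\]
converge in $\Lloc$ to the functions $u,v_{ij},w_J,\phi_I,V$ of a configuration.

For a configuration, put $v(J)=\sum_{\{i,j\}\subset J}v_{ij}$ and $D(J)=v(J)-w_J$. By (c),
\[
 \kappa_{J,i,j}:=D(Jij)+D(J)-D(Ji)-D(Jj)\ge0,\qquad \kappa_{J,i,j}\,v_{ij}=0.
\]
As in~\eqref{eq:tele}, for disjoint $I,I'$ we have
\begin{equation}\label{eq:super}
 D(I\cup I')-D(I)-D(I')=\sum_{i\in I,\ j\in I'}\kappa_{J(i,j),i,j}.
\end{equation}
Thus $D$ is increasing in $J$, and $0\le D(J)\le u+v([n])$. In particular, all our functions are locally bounded. Every point is a Lebesgue point of a locally bounded subharmonic function, so all these relations hold everywhere. Write $d_I$ for~\eqref{eq:super} with $I'=I^c$. Then
\begin{equation}\label{eq:phi}
 \phi_I=d_I-\sum_{I\times I^c}v_{ij},\qquad d_I\ge0,
\end{equation}
and $d_I=0$ wherever $v_{ij}>0$ for all cross pairs.

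Configurations are preserved by similarities of the plane, by multiplication by positive constants, and by $\Lloc$ limits. Any sequence with $u$ and $V$ bounded in $\Lloc$ has a convergent subsequence. A limit under $s(z)\mapsto s(z_0+tz)/t$ is a \emph{blow-up} if $t\to0$, and a \emph{blow-down} if $t\to\infty$.

We shall twice use the following consequence of the identity theorem.
\begin{itemize}
\item[(T)] If the maximum of three harmonic functions on a disk is attained at least twice at every point, then two of them coincide and dominate the third.
\end{itemize}

\begin{lemma}\label{lem:tract}
The set $\{V>0\}$ is open. On each of its components, $V$ is harmonic and $\phi_I=-|I||I^c|V$ for some fixed cut $I$.
\end{lemma}

\begin{proof}
Let $V(z_0)>0$. By (c), the condition $v_{ij}(z_0)<V(z_0)$ partitions $[n]$ into at least two classes. Let $I$ be a class. We have $\phi_I+\sum_{I\times I^c}v_{ij}\ge0$, with equality at $z_0$. All terms are upper semicontinuous, so each is continuous at $z_0$. Thus the cross terms $v_{ij}$ are positive near $z_0$, and equality holds there. All terms are subharmonic, so each is harmonic there.

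Near $z_0$, the $v_{ij}$ joining different classes exceed those inside a class. By (c) and (T), two of the former with a common index are comparable. They agree at $z_0$, and hence coincide near $z_0$. So they all equal $V$, and the partition is locally constant.
\end{proof}

\section{Configurations of linear growth}\label{sec:flat}

In this section $z=x+iy$. The next lemma is the source of rigidity in our argument.

\begin{lemma}\label{lem:flat}
Suppose that a configuration on $\C$ has $u=-\gamma x$ with $\gamma\ge0$, and $V\le C|x|$. Then $V=0$ for $x\le0$, and $D([n])=0$ for $x\ge0$. If $\gamma=0$, then $V\equiv0$.
\end{lemma}

\begin{proof}
All $w_J$ are subharmonic and $O(|x|)$. By (P1), each function $s$ of the configuration blows down to $s_+x^++s_-x^-$ with constants $s_\pm$. Subharmonicity of $w_J$ gives
\begin{equation}\label{eq:slopes}
 D_+(J)+D_-(J)\le v_+(J)+v_-(J),
\end{equation}
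with equality for $J=[n]$. Let $\mathcal P_\pm$ be the partitions of $[n]$ defined by $(v_{ij})_\pm=0$. By~\eqref{eq:super} and~\eqref{eq:slopes},
\[
 D_+([n])=\sum_{J\in\mathcal P_+}D_+(J)\le\sum_{J\in\mathcal P_+}v_-(J)\le v_-([n]).
\]
The same holds with the signs exchanged. Adding the two chains, we see that all these inequalities are equalities. In particular, no pair is separated by both partitions. This is possible only if one partition has a single class. So $v_+([n])=0$ or $v_-([n])=0$.

On the other hand, $-\gamma=D_+([n])-v_+([n])=v_-([n])-v_+([n])$. Hence $v_-([n])=D_+([n])=0$. Now apply (P1) to the subharmonic functions $V$ and $D([n])$. The last assertion follows from $v([n])=D([n])-u$.
\end{proof}

Call such a configuration \emph{flat} if $\gamma=1$. By (c), every cut has a cross pair with $v_{ij}=V$ at any given point. A flat configuration therefore satisfies $V\le x^+$ and
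\begin{equation}\label{eq:flat}
 \phi_I\le-x/n^2\quad(x\ge0),\qquad 0\le\phi_I=d_I\le|x|\quad(x\le0)
\end{equation}
for \emph{every} cut $I$. By the submean inequality, the blow-down of $\phi_I$ is $\alpha_I|x|$ in $x<0$, with $\alpha_I\ge n^{-2}$.

\begin{lemma}\label{lem:pocket}
There is a constant $C$ such that, in any flat configuration, each continuum $K\subset\{x<0,\ \phi_I\le0\}$ has diameter at most $C\dist(K,i\R)$.
\end{lemma}

\begin{proof}
Otherwise rescale a sequence of counterexamples at the points nearest to $i\R$, and use (P2). This gives a flat configuration with $\phi_I\le0$ on a closed, connected, unbounded set $K\subset\{x\le-1\}$. Since $\alpha_I>0$, (P2) applied to the blow-down shows that $|x|=o(|z|)$ on $K$.

Fix $\varepsilon>0$. For large $t$ and a suitable $y_0=\pm2t$, a subcontinuum of $K$ therefore joins the horizontal sides of the rectangle $-\varepsilon t<x<0$, $|y-y_0|\le t$, inside this rectangle. Between this subcontinuum and $i\R$, the maximum principle gives
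\[
 \phi_I\le\varepsilon t\,\sin\frac{\pi|x|}{2\varepsilon t}\,
 \frac{\cosh(\pi(y-y_0)/2\varepsilon t)}{\cosh(\pi/2\varepsilon)}.
\]
For small $\varepsilon$ we get $\phi_I\le|x|/(2n^2)$ near $iy_0$ in $x<0$. Together with~\eqref{eq:flat}, this contradicts the submean inequality at $iy_0$.
\end{proof}

The case $\gamma=0$ shows that $E$ controls the coefficients, wherever its zeros lie.

\begin{proposition}\label{prop:compare}
Let $\psi(r)\ge\log r$ be increasing, with $\psi(2r)=O(\psi(r))$. If a system satisfies $T(r,E)=O(\psi(r))$, then $S(r)=O(\psi(r))$.
\end{proposition}

\begin{proof}
Suppose that $S(r_k)/\psi(r_k)\to\infty$, and fix a large $M$. Double $r_k$ as long as $S(2r_k)>MS(r_k)$. This increases the ratio, and it stops because $S$ has finite order. The maps $z\mapsto r_kz$ and the numbers $N_k=S(r_k)$ now give a configuration on $|z|<2$ with $u=0$ and $V\not\equiv0$. Jensen's formula gives $\phi_I(0)\ge0$ for every cut. So $V(0)=0$ by Lemma~\ref{lem:tract}.

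Choose a small disk $B$ in a component $\Omega$ of $\{V>0\}$, with $V(z_0)=0$ at some $z_0\in\partial B$. Let $I$ be a cut belonging to $\Omega$. Write $V=V_1+V_2$ with $V_1=V\mathbf 1_\Omega$. Both terms are subharmonic, and $V_1\le\phi_I^-$. The function $V_2+\phi_I^+$ vanishes on $B$, so it is at most $C\dist(z,B)$ nearby. Since $\phi_I(z_0)=0$, the mean of $\phi_I^-$ on $|z-z_0|=t$ is $O(t)$. Hence $V_1\le C|z-z_0|$. Hopf's lemma gives $V_1\ge c\dist(z,\partial B)$ in $B$.

After a rotation, a blow-up at $z_0$ thus satisfies
\[
 cx^+\le V_1\le C|z|,\qquad V_1\le\phi_I^-,\qquad V_2+\phi_I^+\le Cx^-.
\]
Now blow down. By (P1), $\phi_I^+$ becomes $\alpha x^-$, and $\alpha>0$ by the submean inequality at $0$. So the new $V_1$ vanishes in $x<0$, and $V_1\le Cx^+$ by the Phragm\'en--Lindel\"of principle. We have reached a configuration with $u=0$ and $cx^+\le V\le C|x|$. This contradicts Lemma~\ref{lem:flat}.
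\end{proof}

\section{Conformal coordinates and barriers}\label{sec:barriers}

Throughout this section we consider a system with real zeros such that
\begin{equation}\label{eq:standing}
 \rho>2,\quad\rho\notin\Z,\quad\text{and either }\mu>\lfloor\rho\rfloor,\text{ or $E$ is real, or $E$ is even.}
\end{equation}

\subsection{The coordinate defined by the product}

Proposition~\ref{prop:compare} shows that $E$ has order at least $\rho$. By Edrei, Fuchs and Hellerstein~\cite{EFH}, zero is a deficient value of any entire function with real zeros and finite order greater than $2$. Hence $T(r,E)=O(m(r,1/E))=O(S(r))$, by~\eqref{eq:bounds}. So $E$ has order $\rho$.

Let $q\ge3$ be the odd integer with $|\rho-q|<1$. Hadamard's factorization over the nonzero real zeros $t$ gives, for large nonreal $z$,
\[
 \zeta(z):=-\log E(z)=z^qH(z)+O(|z|^{\lfloor\rho\rfloor}),\qquad
 H(z)=h_0+\sum_tt^{1-q}\int_0^1s^{q-1}\Bigl(\frac1{t-sz}-\frac{\iota}t\Bigr)\dd s.
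\]
Here $\iota=h_0=0$ if $\rho<q$, while $\iota=1$ and $h_0\in\R$ if $\rho>q$. If $E$ is real or even, we choose $h_0$ so that the remainder is $O(|z|^{q-1})$. The function $H$ is symmetric and maps the upper half-plane into itself. Therefore
\begin{equation}\label{eq:pick}
 |zH'/H|\le1/|\sin\theta|,\qquad z=re^{i\theta}.
\end{equation}

Put $T(r)=r^q|H(ir)|$. Then $t^{q-1}\le T(tr)/T(r)\le t^{q+1}$ for $t\ge1$, and $|z^qH|\le CT(r)/|\sin\theta|$. By (P3), $T(r,E)$ is bounded by $CT(r)$ plus the size of the remainder.

We claim that the remainder is $o(T(r))$. If $E$ is real or even, this holds because $\sum t^{1-q}=\infty$ gives $r\Ima H(ir)\to\infty$. If $\mu>\lfloor\rho\rfloor$, it follows from $S=O(T+r^{\lfloor\rho\rfloor})$, which is Proposition~\ref{prop:compare}.

Choose $\theta_0<\pi/(2q)$ with $q\sin\theta_0>1$. For $\theta_0\le\theta\le\pi-\theta_0$ and large $r$, \eqref{eq:pick} gives
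\begin{equation}\label{eq:zeta}
 |\zeta|\asymp T(r),\qquad c\le\Rea\frac{z\zeta'}\zeta\le\Bigl|\frac{z\zeta'}\zeta\Bigr|\le C,\qquad
 \arg\zeta=q\theta+\arg H+o(1),
\end{equation}
where $0<\arg H<\pi$. Thus $\log\zeta$ is a bi-Lipschitz conformal function of $\log z$ there. On each large circle, $\arg\zeta$ increases through a fixed neighbourhood of $[3\pi/2,(q-1/2)\pi]$. In particular, $T(r)=O(m(r,1/E))$. With Proposition~\ref{prop:compare} and~\eqref{eq:bounds}, this gives
\begin{equation}\label{eq:sizes}
 S(r)\asymp T(r),\qquad T(r,F_J)+T(r,\Phi_I)=O(T(r)).
\end{equation}

Each of the curves $\arg\zeta=3\pi/2$ and $\arg\zeta=(q-1/2)\pi$ borders a region that $\zeta$ maps onto the right half-plane, up to a bounded set. The same holds for the two corresponding curves below $\R$. On each such region, enlarged by a small fixed angle, we use the coordinate
\[
 \omega=x+iy=\zeta-\zeta^{3/4}-C_0.
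\]
The power is principal, and $C_0$ is so large that all of $x\ge0$ is covered. Let $\Gamma$ denote any of the four halves of the lines $x=0$ that correspond to our four curves. Near $\Gamma$, call $\delta=-x/|y|$ the \emph{depth}. Points of positive depth lie on the side of $\Gamma$ facing the adjacent real half-axis.

\subsection{Paths with a fixed cut}

The next lemma is a quantitative form of Lemma~\ref{lem:tract}. It applies to values far too small to be seen in a limit.

Let $X$ be large. Let $Q$ be a domain of diameter at most $1$, and let $Q^*$ be its $e^{-X}$-neighbourhood. Let $g_1,\dots,g_n$ be holomorphic in $Q^*$, and suppose that
\[
 b:=\frac12\log\Bigl(1+\sum_{i<j}|g_i-g_j|^2\Bigr)\le e^X.
\]
Suppose also that for each cut $I$ there is a holomorphic $\Psi_I$ in $Q^*$ with
\begin{equation}\label{eq:rouche}
 \Psi_I\prod_{I\times I^c}(g_j-g_i+\mathcal E_{I,i,j})=1,
\end{equation}
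where $|\mathcal E_{I,i,j}|\le e^{X^4}$ outside disks of total radius at most $e^{-X^3}$. Put $\nu=\Delta b/2\pi$. A tilde denotes convolution with a standard smooth radial mollifier of radius $s_0=e^{-X^2}$.

\begin{lemma}\label{lem:path}
The following hold for $X\ge X_0(n)$.
\begin{itemize}
\item[(i)] If $\tilde b\ge X^7$ on a disk $B\subset Q$, then $\nu(\frac12B)\le CX^6$.
\item[(ii)] If $z_0\in Q$ and $b(z_0)\ge X^{20}$, there are a cut $I$ and paths from $z_0$ to points arbitrarily close to $\partial Q$ on which $|\Psi_I|\le1$ and $\tilde b\ge b(z_0)/4$.
\end{itemize}
\end{lemma}

We prove this in Section~\ref{sub:path}. Its first application is to domains in $r^{1/2}<|z|<r^2$, with $2r^2$ as the unit of length and
\begin{equation}\label{eq:first}
 g_j=G_j,\qquad b=\cV,\qquad \Psi_I=\pm\Phi_I/W,\qquad X=C\log r.
\end{equation}
The hypotheses follow from~\eqref{eq:tele}, \eqref{eq:bounds} and Cartan's lemma.

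\subsection{The first barrier}

For large $|\omega|$ and $x\ge-c|\omega|^{3/4}$ we have $-\log|E|=\Rea\zeta\ge c|\omega|^{3/4}$. By~\eqref{eq:bounds}, $\widetilde{\cV}\ge X^7$ there. Lemma~\ref{lem:path}(i) thus bounds the Riesz mass of $\cV$ by $C\log^6|\omega|$ on each disk with centre $\omega$ in $x\ge0$ and radius $c(x+|\omega|^{3/4})$. The integral of $x/|\omega|^2$ against this mass over $\{x>0,\ R<|\omega|<2R\}$ is then $O(R^{-1}\log^7R)$. So the Green potential converges, and $\cV$ has a harmonic majorant in $x>0$. Hence
\begin{equation}\label{eq:poisson}
 \int_\Gamma\frac{\cV}{1+y^2}\,|\mathrm dy|<\infty.
\end{equation}
Let $e(r)$ be the part of this integral in $r/4\le|z|\le4r$, summed over the four curves. Put
\[
 \delta_0(r)=e(r)^{1/2}+(\log\log r)^{-1/2},
\]
so that $\delta_0(r)\to0$. Write $T=T(r)$. Consider an $\omega$-disk of radius $cT$ centred at a point of $\Gamma$ with $r/2\le|z|\le2r$. The Poisson inequality on its two halves gives $\cV\le C(|x|+e(r)T^2/|x|)$ on a smaller concentric disk. By (P3), after one more shrinking,
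\begin{equation}\label{eq:linear}
 \cV\le C(|x|+\delta_0(r)T).
\end{equation}

Now take such points $iy_k\in\Gamma$ for radii $r_k\to\infty$, and numbers $N_k$ with
\[
 \frac{N_k}{T(r_k)}\to0,\qquad \frac{N_k}{\delta_0(r_k)T(r_k)}\to\infty.
\]
Use $(\omega-iy_k)/N_k$ as the variable, and divide by $N_k$. By~\eqref{eq:linear}, the limit is a flat configuration. We call it a \emph{local limit}.

\begin{lemma}\label{lem:first}
There are $C,\delta_*>0$ such that, near each $\Gamma$ and for all large $r=|z|$,
\[
 \cV\le C\log^{20}r\qquad\text{where }C\delta_0(r)\le\delta\le\delta_*.
\]
For each small fixed $\delta'>0$, each cut $I$ and all large $r$, the mean of $\log|\Phi_I|$ on the half-disk $\{x<0,\ |\omega-iy|<\delta'T\}$ is at least $c\delta'T$. Here $iy\in\Gamma$ corresponds to $|z|=r$.
\end{lemma}

\begin{proof}
If the first assertion fails, there are points with $\cV\ge X^{20}$, $\delta\to0$ and $\delta/\delta_0\to\infty$. Take the local limit in which these points become $-1$. By Lemma~\ref{lem:path}(ii) and (P2), some $\phi_I$ is nonpositive on continua in $x<0$ that start at $-1$ and leave any given compact subset of this half-plane. This contradicts Lemma~\ref{lem:pocket}.

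In every local limit, the mean of $\phi_I$ on the left half of the unit disk is at least some $c(n)>0$, by~\eqref{eq:flat} and the submean inequality. The second assertion follows by the same compactness argument.
\end{proof}

Two of the curves $\delta=\delta_*/2$ enclose the far part of the positive axis, and the other two enclose that of the negative axis. Call the two enclosed regions, cut off at a large circle, the \emph{gaps}. For large $C$, the function
\[
 s=\bigl(\cV-C\Rea\,(\log z)^{20}\bigr)^+
\]
vanishes near the boundary of a gap. Extended by zero, it is subharmonic in $\C$. Call the gap \emph{quiet} if $s\equiv0$.

\begin{lemma}\label{lem:loud}
If a gap is not quiet, then for all large $r$ it contains a path from $|z|=r$ to $|z|=r^2/2$ on which $|\Phi_I|\le|W|$ for some cut $I$. The path avoids the depths $\delta\le3\delta_*/4$.
\end{lemma}

\begin{proof}
Let $M(r)=\max_{|z|=r}s$. By (P2), there is $K$ with $M(2r/K)\le M(r)/10$. Hence $M(r)\ge r^c$ for large $r$. Apply Lemma~\ref{lem:path}(ii) in $r/K<|z|<r^2$, starting at a maximum point on $|z|=r$. On the path we have $\widetilde{\cV}\ge M(r)/4$. By Lemma~\ref{lem:first}, it cannot reach depth $3\delta_*/4$. By the choice of $K$, it cannot approach the inner circle.
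\end{proof}

\subsection{The second barrier}

To obtain limiting characteristic roots, we need the much sharper bound $\cA=O(T(r)/r)$.

\begin{lemma}\label{lem:second}
There is a constant $C$ such that $\cA(z)\le CT(|z|)/|z|$ on the following curves beside each $\Gamma$.
\begin{itemize}
\item[(i)] For any $n$ and any given $\beta>1$: on the arcs $\delta=(\log\log R)^{-1/6}$, $R\le|z|\le R^\beta$, for a sequence $R\to\infty$.
\item[(ii)] For $n\le4$: on a curve to infinity.
\end{itemize}
In both cases $\delta\to0$ and $\delta/\delta_0\to\infty$ on these curves.
\end{lemma}

We prove this in Section~\ref{sub:second}.

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:path}}\label{sub:path}

Put $l_{ij}=\log|g_i-g_j|\le b$. All disks in Steps 1--4 have radius at least $s_0$ and closure in $Q^*$. For such a disk $B$, let $h$ be the Poisson integral of $b$, and let $a$ be its value at the centre.

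\emph{Step 1. There is $\varepsilon_0>0$ with the following property. Let $a\ge X^5$, and let $\sup_{\frac12B}(l_{ij}-h)\ge-\varepsilon_0a$ for all cross pairs of $I$. Then in $\frac34B$ these $g_i-g_j$ have no zeros, and $|\Psi_I|\le1$.}

Harnack's inequality gives $h\ge a/15$ on $\frac78B$. Apply the minimum modulus estimate to the nonpositive functions $l_{ij}-h$. We find a concentric circle in $\frac78B\setminus\frac34B$ which avoids the exceptional disks of~\eqref{eq:rouche}, and on which $l_{ij}\ge h-C\varepsilon_0a\ge a/30$ for all cross pairs. On this circle $|\Psi_I|\le1$ and $|\Psi_I\prod(g_j-g_i)-1|<1/2$. Both inequalities extend inside.

\emph{Step 2. There is $M$ such that, for large $X$, the conditions $\nu(B)\ge X^5$ and $a\ge M\nu(B)$ imply $\nu(\frac12B)\le\varepsilon\nu(B)$. Here $\varepsilon>0$ is given in advance.}

Take a sequence of counterexamples with $X\to\infty$ and $a/\nu(B)\to\infty$, and rescale $B$ to the unit disk. The functions $(b-h)/\nu(B)$ converge to a subharmonic function $s$. Each $(l_{ij}-h)/\nu(B)$ converges to a subharmonic function $s_{ij}$, or to $s_{ij}\equiv-\infty$. Since $h/\nu(B)\to\infty$, we have $s=\max s_{ij}$. Also $s_{ik}\le\max\{s_{ij},s_{jk}\}$.

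The condition $s_{ij}\equiv-\infty$ thus partitions $[n]$ into at least two classes. Step~1, applied to each class, shows that all the other $s_{ij}$ are harmonic in $\frac34B$. By (T), two of them with a common index are comparable there. A maximal one therefore dominates all those sharing an index with it, and hence all of them. So $s$ is harmonic in $\frac34B$, and $\nu(\frac12B)/\nu(B)\to0$. This is a contradiction.

\emph{Step 3. We have $\nu(B(z,10s_0))\le X^5$ for $z\in\overline Q$.}

Suppose not. Let $B_j=B(z,10s_0e^{j\sqrt X})$ for $0\le j\le X^{3/2}/2$. Jensen's formula gives $\nu(B_j)\le Ce^X$. Hence $\nu(B_{j+1})\le2\nu(B_j)$ for some $j$. Jensen's formula also gives $a\ge\sqrt X\,\nu(B_j)$ for the disk $B_{j+1}$. This contradicts Step~2 with $\varepsilon=1/3$.

\emph{Step 4. Proof of \textup{(i)}.}
We select a disk as in the rescaling lemmas of Rickman and Zalcman. Suppose that $\nu(\frac12B)>CX^6$ with $C$ large. Let $s(z)$ be the least radius with $\nu(B\cap B(z,s(z)))=X^6$. This function is continuous, and $s\ge s_0$ by Step~3. A covering of $\frac12B$ shows that $s(z)/\dist(z,\partial B)\le1/50$ somewhere.

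Let $z_*$ minimize this ratio, and put $B_*=B(z_*,2s(z_*))$. Then $s\ge s(z_*)/2$ on $B_*$. Hence $\nu(B_*)\le C'X^6=C'\nu(\frac12B_*)$ with an absolute constant $C'$. For the disk $B_*$ we have $a\ge\tilde b(z_*)\ge X^7$. This contradicts Step~2.

\emph{Step 5. Choice of the cut.}
Put $b_0=b(z_0)$. On any disk $B=B(z,2s_0)$ with $z\in Q$, Step~3 shows that $h-b\ge0$ has area mean $O(X^5)$. For $z=z_0$, choose $z_1\in\frac12B$ with $(h-b)(z_1)\le CX^5$. The set $\{g_j(z_1)\}$ splits into two parts whose distance is at least $1/n$ of its diameter. This defines a cut $I$ with $(l_{ij}-h)(z_1)\ge-CX^5$ for all cross pairs. These functions are subharmonic and nonpositive, so their means on $\frac12B$ are $O(X^5)$. Therefore
\[
 \chi=\tilde b-\frac2{\varepsilon_0}\sum_{I\times I^c}(\tilde b-\tilde l_{ij})
\]
satisfies $\chi(z_0)\ge b_0-CX^5>b_0/2$.

Let $U$ be the component of $\{z\in Q:\chi>b_0/4\}$ containing $z_0$. On $U$ we have $\tilde b>b_0/4$, and $\tilde l_{ij}\ge(1-\varepsilon_0/2)\tilde b$ for all cross pairs. Step~1 applies to $B(z,2s_0)$ for each $z\in U$. So $|\Psi_I|\le1$ on $U$.

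\emph{Step 6. The closure of $U$ meets $\partial Q$.}
Suppose not, and put $d(z)=\dist(z,\partial U)$. On $U$ we have $\tilde l_{ij}\ge0$ for cross pairs, while $l_{ij}\le e^X$. Hence $|\nabla\chi|\le Ce^X/s_0\le s_0^{-2}$ there. Maximize
\[
 \chi(z)+X^{10}\log^2(d(z)/2)\qquad\text{over }\{z\in U:d(z)\ge s_0^2\}.
\]
Where $d\le2s_0^2$, this is at most $b_0/4+CX^{14}<b_0/2$. So the maximum is attained at a point $z_*$ with $d_*=d(z_*)>2s_0^2$. Let $z'$ be a point of $\partial U$ nearest to $z_*$. Then $\chi+X^{10}\log^2(|z-z'|/2)$ attains its maximum on $B_*=B(z_*,d_*/4)$ at the centre.

We have $\Delta\chi\ge-C\tilde\nu$ and $\Delta\log^2(|z-z'|/2)=2|z-z'|^{-2}$. Jensen's formula therefore gives
\[
 cX^{10}\le\int_{B_*}\log\frac{d_*}{4|z-z_*|}\dd\tilde\nu(z).
\]
But $\tilde\nu(B_*)\le CX^6$, by (i) if $d_*\ge4s_0$ and by Step~3 otherwise. The density of $\tilde\nu$ is at most $CX^5s_0^{-2}$. Splitting the integral at $|z-z_*|=s_0$ bounds it by $CX^8$. This contradiction proves (ii).\qed

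\subsection{Proof of Lemma~\ref{lem:second}}\label{sub:second}

Write $T=T(r)$, $\lambda_j=rL_j/T$ and $\Lambda=\max|\lambda_i-\lambda_j|$. The $\lambda_j$ are holomorphic near $\Gamma$, and $\sum\lambda_j=-r\zeta'/T$ is bounded for $|z|\asymp r$. By~\eqref{eq:coef}, applied along a local limit, it suffices to bound $\Lambda$ on the $\omega$-disks of radius $|x|/2$ centred on the stated curves.

In a local limit, \eqref{eq:jacobi} reads
\begin{equation}\label{eq:lambda}
 \lambda_j-\lambda_i=\frac rT\,\Theta_{J,i,j}-\frac rT\Bigl(\frac{F_{Jj}'}{F_{Jj}}-\frac{F_{Ji}'}{F_{Ji}}\Bigr).
\end{equation}
In $x<0$ we have $N_k^{-1}\log|\Theta_{J,i,j}|\to-\kappa_{J,i,j}$. By (P5), the last term converges in $\Lloc$, and its limit is bounded in modulus by $\mathcal G=C\sum_J|\nabla(u+w_J)|$. The subharmonic functions $u+w_J$ are bounded by $C|x|$ in modulus. So the means of $\mathcal G$ on disks centred at $0$ have a common bound for all local limits.

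\emph{Proof of \textup{(i)}.}
Put $R_j=\exp(\beta^j)$. By~\eqref{eq:poisson}, the suprema of $e$ on $[R_j/4,4R_{j+1}]$ are summable. Infinitely many of them are therefore at most $1/j$. Let $R$ run through the corresponding $R_j$, and put $\ell=\log\log R$. Then $\delta_0\le C\ell^{-1/2}$ on these intervals. Let $R\le r\le R^\beta$.

Apply Lemma~\ref{lem:path} a second time, with unit of length $4r$ and
\[
 Q=\{\ell^{-2/5}<\delta<\delta_*/2,\ r/2<|z|<2r\},\qquad g_j=\lambda_j,\qquad X=21\ell.
\]
Take $\Psi_I=\pm(T/r)^{|I||I^c|}\Phi_I/W$. Lemma~\ref{lem:first} gives $b\le C\log^{20}r\le e^X$. By~\eqref{eq:sizes} and Cartan's lemma, $r|F_J'/F_J|/T\le Ce^{X^3}\log r$ outside admissible disks. So the hypotheses hold. The argument of Lemma~\ref{lem:first} now gives
\begin{equation}\label{eq:loglog}
 \log^+\Lambda\le C\ell^{20}\qquad\text{for }\ell^{-1/3}\le\delta\le\ell^{-1/20},\quad 2r/3\le|z|\le3r/2.
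\end{equation}

We next show that $\Lambda$ is large only on a sparse set. Let $\mathcal O=\{x<0,\ \Lambda>M\}$, and let $\vartheta(y,t)$ be $t^{-2}$ times the area of $\mathcal O\cap\{|\omega-iy|<t\}$. Consider a local limit. At a point of $x<0$ where all $\phi_I$ are positive, every cut has a cross pair with some $\kappa_{J,i,j}>0$. These pairs form a connected graph. By~\eqref{eq:lambda}, $\limsup\Lambda\le n\mathcal G$ at almost every such point, along a subsequence. The other points of $x<0$ occupy area $o(t^2)$ in the disk of radius $t\to\infty$, since all $\alpha_I>0$. Chebyshev's inequality gives
\[
 \limsup_{j\to\infty}\ \limsup_{k\to\infty}\ \vartheta(y_k,4^jN_k)\le C/M.
\]

Given $\varepsilon>0$, fix $M$ with $C/M<\varepsilon/2$. By compactness there is $m_0$ with the following property. For large $R$, every relevant $y$, and $\ell^{-1/4}\le t/T\le\ell^{-1/10}$, some $1\le m\le m_0$ satisfies $\prod_{j=1}^m\vartheta(y,4^jt)\le\varepsilon^m$. Chaining such blocks, we bound the product over any $m$ consecutive scales in this range by $C_\varepsilon\varepsilon^m$.

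A Brownian path started on $|\omega-iy|=t/2$ stays in $\mathcal O$ until it has moved a distance $t/4$ with probability at most $C\vartheta(y,t)$. Indeed, its exit point from each smaller concentric disk is uniformly distributed, and we may average over the radii. By the strong Markov property, the probability of crossing $m$ consecutive annuli of ratio $4$ inside $\mathcal O$ is at most $C_\varepsilon(C\varepsilon)^m$.

Let $\omega_0=x_0+iy_0$ with $-x_0\asymp T\ell^{-1/6}$ and $|z|\sim r$. Consider the domain
\[
 \{x<-T\ell^{-1/4},\ |\omega-iy_0|<T\ell^{-1/10}\}.
\]
Its straight side is covered by at most $\ell$ disks of radius $2T\ell^{-1/4}$ centred on $\Gamma$. To reach one of these disks, or the circular side, a path from $\omega_0$ must cross at least $c\log\ell$ of our annuli. Choose $\varepsilon$ so small that each of these events, within $\mathcal O$, has probability at most $\ell^{-22}$. The subharmonic function $\log^+(\Lambda/M)$ vanishes outside $\mathcal O$ and obeys~\eqref{eq:loglog}. Its value at $\omega_0$ is therefore $O(1/\ell)$. This proves (i).

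\emph{Proof of \textup{(ii)}.}
Choose a curve on which $\delta\to0$ so slowly that $\delta/\delta_0\to\infty$. It suffices to show that, along every local limit, $\Lambda$ is locally uniformly bounded in $x<0$.

Let $Y_{ij}$ be the set of points of this half-plane near which the sequence $\lambda_i-\lambda_j$ is not uniformly bounded. It is relatively closed, and by the maximum principle it has no compact component. By Lemma~\ref{lem:pocket}, it is empty as soon as some fixed $d_I$ vanishes on it.

Suppose that $\kappa_{J,i,j}(z_0)>0$. Apply upper semicontinuity, Hartogs' lemma and the minimum modulus estimate to the four factors of $\Theta_{J,i,j}$. For small $t$ and large $k$, we get $|\Theta_{J,i,j}|\le1$ on $|z-z_0|=s$ for a set of $s\in(t,2t)$ of measure at least $t/2$. On one of these circles the last term of~\eqref{eq:lambda} has bounded mean modulus. Hence $z_0\notin Y_{ij}$. It follows that $d_I(z_0)=0$ whenever the cut $I$ is a class of the equivalence relation $z_0\notin Y_{ij}$.

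In $x<0$, each $D(J)=-w_J$ is superharmonic and nonnegative. So it is either positive everywhere or identically zero. Call $J$ \emph{minimal} if $D(J)>0$ and $D$ vanishes on all proper subsets. A minimal set $J$ exists because $D([n])=|x|$, and $|J|\ge2$. If a cut $I$ splits a minimal set $J$, then~\eqref{eq:super}, with the elements of $J$ ordered first, gives $d_I\ge D(J)>0$. Thus $Y_{ij}$ is empty for $i,j\in J$.

Now let $i\in J$, $j\notin J$ and $z_0\in Y_{ij}$. The class $I$ of $j$ at $z_0$ lies in $J^c$, which has at most two elements. So $I=\{j\}$ or $I=J^c$. If $D(J^c)>0$, then $J^c$ is minimal, and $I=J^c$ for every such $z_0$. If $D(J^c)=0$, then $d_{\{j\}}\le d_{J^c}$ by the monotonicity of $D$, and $d_{\{j\}}(z_0)=0$ for every such $z_0$. In both cases $Y_{ij}$ is empty.\qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Counting sectors at P\'olya peaks}

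We call $r_k\to\infty$ \emph{peaks of order $\sigma$} if $\limsup_kT(tr_k)/T(r_k)\le t^\sigma$ for all $t>0$.

\begin{proposition}\label{prop:peaks}
Let a system with real zeros satisfy~\eqref{eq:standing}. Let $r_k$ be peaks of order $\sigma$ such that the curves of Lemma~\ref{lem:second} cross the annuli $r_k^{1-c}\le|z|\le r_k^{1+c}$, for some $c>0$. Then $2\sigma\in\Z$. If $E$ is even, then $\sigma\in\Z$.
\end{proposition}

\begin{proof}
Use the maps $z\mapsto r_kz$ and the numbers $N_k=T(r_k)$. By~\eqref{eq:sizes}, we get a configuration on $\C$ in which $u$, $V$ and all $\phi_I$ are at most $C|z|^\sigma$. Off $\R$ we have $u=-\Rea Z$, where $Z=\lim\zeta(r_kz)/N_k$. This function is symmetric and zero-free. It inherits the derivative bounds in~\eqref{eq:zeta}, and in the upper half-plane
\[
 q\theta\le\arg Z\le q\theta+\pi,\qquad |Z(i)|=1,\qquad |Z(it)|\le t^\sigma.
\]

The curve $\arg Z=3\pi/2$ and its conjugate bound a domain $\Sigma_+$ containing the positive axis. The curve $\arg Z=(q-1/2)\pi$ and its conjugate bound a domain $\Sigma_-$ containing the negative axis. The zero set of $u$ divides the rest of the plane into $2q-4$ curvilinear sectors. By~\eqref{eq:linear}, $V\le C|u|$ near $\partial\Sigma_\pm\setminus\{0\}$. So $V=\phi_I=0$ on $\partial\Sigma_\pm$.

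Assign a \emph{type} $\tau_\pm$ to $\Sigma=\Sigma_\pm$. It is $1$ if $u$ is nonnegative and harmonic in $\Sigma$, it is $2$ if $u$ is nonnegative but not harmonic, and it is $3$ otherwise. Put
\[
 p=2q-4+\tau_++\tau_-.
\]
We shall prove that $2\sigma=p$. This gives both assertions, since $\tau_+=\tau_-$ for even $E$. The two domains are treated alike, so we work in $\Sigma=\Sigma_+$. Let $\xi$ be a symmetric conformal map of $\Sigma$ onto $\Rea\xi>0$ that fixes $0$ and $\infty$.

\emph{Step 1. We have $2\sigma\le p$.}
In the upper half of $\Sigma$ we claim that $\arg Z\ge(3-\tau_+)\pi/2$. This is clear for type $3$. For type $2$ it follows from $\Rea Z\le0$. For type $1$ we have $u=c\Rea\xi$, so $Z=-c\xi$. In the same way, $\arg Z\le(q-1/2)\pi+\tau_-\pi/2$ in the upper half of $\Sigma_-$.

Thus $\arg Z$ ranges in an interval of length $p\pi/2$, and $Z^{2/p}$ maps the upper half-plane into a half-plane. As in~\eqref{eq:pick}, we get $|Z(it)|\ge t^{p/2}$ for $t<1$. Hence $\sigma\le p/2$.

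For the reverse inequality we use (P4). The restrictions of $|u|$ to the $2q-4$ sectors, extended by zero, are admissible functions. It remains to find $\tau_+$ more in $\Sigma$. For type $1$, take $u$ itself.

\emph{Step 2. Type $3$, and type $2$ with a gap that is not quiet.}
Call the two parts of $\Sigma$ where the limiting depth satisfies $0<\delta<\delta_*/2$ the \emph{collars}. By Lemma~\ref{lem:first}, $V=0$ on the collars, and every $\phi_I$ is unbounded above on each of them.

In both cases there is a closed, connected, unbounded set $K\subset\Sigma\cup\{0\}$ which avoids the collars, and on which some $\phi_I$ is nonpositive. For type $2$, this follows from Lemma~\ref{lem:loud} and (P2). For type $3$, a point with $u<0$ lies in a component $\Omega\subset\Sigma$ of $\{V>0\}$. By Lemma~\ref{lem:tract}, the maximum principle and (P2), we may take $K=\overline\Omega$.

Choose a closed disk $B$ centred at $0$ that meets $K$, and a number $M>\sup_B\phi_I^+$. The far parts of the collars lie in different components of $\Sigma\setminus(K\cup B)$. The restrictions of $(\phi_I-M)^+$ to these components give two admissible functions. For type $3$, the third is $V\mathbf 1_\Omega$.

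From now on the gap is quiet and the type is $2$. Then $V=0$ in $\Sigma$.

\emph{Step 3. The limiting characteristic polynomial.}
Consider the region around the positive axis bounded by two curves of Lemma~\ref{lem:second} and the circles $|z|=r_k^{1\pm c}$. On the circular sides, $\log\cA\le C\log^{20}r_k$, by quietness, Lemma~\ref{lem:first} and~\eqref{eq:coef}. At a point $w$ of the other sides,
\[
 \log\bigl(|w|\cA(w)/T(|z|)\bigr)\le C+(q+1)\bigl|\log|w/z|\bigr|.
\]
Seen from $z$, the boundary points with $|\log|w/z||>t$ have harmonic measure at most $Ce^{-t/2}$. Hence $\cA(z)\le CT(|z|)/|z|$ for $|z|\asymp r_k$ and large $k$, with a fixed $C$. So the functions $(r_k/N_k)^{n-j}A_j(r_kz)$ converge in $\Sigma$ to holomorphic functions $a_j$, and
\begin{equation}\label{eq:aj}
 a_{n-1}=0,\qquad |a_j|^{1/(n-j)}\le C|z|^{\sigma-1}.
\end{equation}

Multiply $f_j(r_kz)$ by a constant so that the vector of its derivatives of orders $l<n$ at $1$, divided by $N_k^l$, has norm $1$. By Gronwall's and Cauchy's inequalities, its logarithmic modulus divided by $N_k$ converges to a subharmonic function $h_j$ in $\Sigma$. Each $h_j$ is harmonic off $\R$, and $u-\sum h_j$ is constant. By~\eqref{eq:frob} and (P5), almost everywhere in $\Sigma$,
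\begin{equation}\label{eq:roots}
 \eta^n+\sum_ja_j\eta^j=\prod_{j=1}^n\bigl(\eta-2\partial(h_j+w_{[j]}-w_{[j-1]})\bigr).
\end{equation}
This holds for every ordering of the basis. In particular, every $2\partial h_j$ is a root. All $h_j$ and $w_J$ are therefore locally Lipschitz up to $\partial\Sigma\setminus\{0\}$. Finally, \eqref{eq:jacobi} and (P5) give
\begin{equation}\label{eq:resonance}
 \nabla(h_j-h_i+w_{Jj}-w_{Ji})=0\qquad\text{where }\kappa_{J,i,j}>0.
\end{equation}

\emph{Step 4. The boundary condition.}
By Fatou's theorem, all $a_j$ have nontangential limits at almost every point $z_0$ of $\partial\Sigma$. Blow up at such a point, subtracting $h_j(z_0)$ from $h_j$, and then blow down. After a similarity we obtain a flat configuration in which each $w_J$ is a multiple of $x$ in $x<0$. There the convergence is locally uniform, and the gradients converge in $\Lloc$. So~\eqref{eq:roots} and~\eqref{eq:resonance} persist, now with constant $a_j$.

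Each $d_I=\alpha_I|x|$ is positive. Hence every cut has a cross pair with some $\kappa_{J,i,j}>0$ throughout $x<0$. By~\eqref{eq:resonance}, all $\partial_yh_j$ are equal. Their sum is $\partial_yu=0$, so they all vanish. By~\eqref{eq:roots}, all roots are real. In invariant terms, $\eta\,\mathrm dz$ is purely imaginary along $\partial\Sigma$ at $z_0$, for every root $\eta$.

\emph{Step 5. Reflection.}
Put $b_j(\xi)=a_{n-j}\,(\mathrm dz/\mathrm d\xi)^j$. These functions are locally bounded up to $i\R\setminus\{0\}$. By Step~4, the polynomial $\eta^n+\sum_{j\ge2}b_j\eta^{n-j}$ has only real roots at almost every point of $i\R$. So the $b_j$ extend by reflection to $\C\setminus\{0\}$, and the roots are real on all of $i\R\setminus\{0\}$.

In the upper half of $\Sigma$, the maximum principle gives $\pi/2-\arg\xi\ge\frac13(3\pi/2-\arg Z)$. By~\eqref{eq:zeta}, the right side is at least a constant times the distance from $\log z$ to the boundary of $\log\Sigma$. Koebe's theorem then gives $|\mathrm d\log z/\mathrm d\log\xi|\le C$. With~\eqref{eq:aj}, we obtain
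\begin{equation}\label{eq:bj}
 |\xi|\,|b_j(\xi)|^{1/j}\le C|z|^\sigma,
\end{equation}
and $|z|\le C|\xi|^C$ for large $\xi$. Thus $b_j$ is a Laurent polynomial whose pole at $0$ has order less than $j$.

On $i\R$, the function $-2b_2$ is the sum of the squares of the real roots. It is nonnegative there, so it has no simple pole at $0$. Hence $b_2$ is a polynomial, either constant or of even degree.

Suppose that $b_2$ is constant. Then all roots are bounded on $i\R$, so all $b_j$ are constant and the roots are real numbers. Each $2\partial_\xi h_j$ is a root. Hence $u$ depends only on $\Rea\xi$. Since $u$ is harmonic off $\R$, it is harmonic in $\Sigma$. This contradicts type $2$.

So $\deg b_2\ge2$, and~\eqref{eq:bj} gives $|\xi|^2\le C|z|^\sigma$ for large $z$. The restrictions of $|\Ima\xi^2|$ to the two halves of $\Sigma$ are the two required functions. Now (P4) gives $p\le2\sigma$.
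\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

First let the zeros be real and $\rho>2$. Suppose that $[\mu,\rho]$ contains no multiple of $1/2$. Then~\eqref{eq:standing} holds. Choose $\mu'<\mu$ and $\rho'>\rho$ such that $[\mu',\rho']$ contains no multiple of $1/2$ either.

Let $\varphi$ be a smooth convex function with $\varphi(s)=\mu's$ for $s\le s_1$, and $\varphi'(s)=\rho'$ for $s\ge s_1+1$. Consider
\[
 \frac{\log T(R^s)}{\log R}-\varphi(s),\qquad1\le s\le\beta.
\]
By~\eqref{eq:sizes}, the first term lies between $\mu s-o(1)$ and $\rho s+o(1)$ as $R\to\infty$. Choose first $s_1$ and then $\beta$ large. For large $R$, the value at $s_1$ then exceeds all values on $[1,2]\cup[\beta-1,\beta]$.

Let $R=R_k$ run through the sequence of Lemma~\ref{lem:second}(i). Let $s_k^*\in[2,\beta-1]$ be a maximum point, and put $r_k=R_k^{s_k^*}$. Taylor's formula gives, for fixed $t>0$,
\[
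 \log\frac{T(tr_k)}{T(r_k)}\le\varphi'(s_k^*)\log t+O\Bigl(\frac{\log^2t}{\log R_k}\Bigr).
\]
Along a subsequence, the $r_k$ are thus peaks of some order $\sigma\in[\mu',\rho']$. Proposition~\ref{prop:peaks} applies with $c=1/\beta$ and gives $2\sigma\in\Z$. This is a contradiction.

Now let the zeros be positive and $\rho>1$. The functions $f_j(z^2)$ form a system with real zeros and even product. Its lower order and order are $2\mu$ and $2\rho$. If $[2\mu,2\rho]$ contained no integer, the same construction would give peaks of noninteger order. This contradicts the last assertion of Proposition~\ref{prop:peaks}.\qed

\subsection{Proof of Theorem~\ref{thm:four}}

Suppose that $2\rho\notin\Z$. In the first case~\eqref{eq:standing} holds because $E$ is real. An increasing function of finite order $\rho$ has P\'olya peaks of order $\rho$~\cite{Ed}. By Lemma~\ref{lem:second}(ii), Proposition~\ref{prop:peaks} applies to the peaks of $T$ and gives $2\rho\in\Z$, a contradiction. In the second case, apply the same argument to the system $f_j(z^2)$. Its product is even, and its order $2\rho$ is not an integer.\qed

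\section{Further questions}\label{sec:questions}

Three parts of the second-order theory of~\cite{BER} remain open in higher order.

First, for $n\ge5$ we have not proved that $2\rho\in\Z$ when $\mu<\rho$. The assumption $n\le4$ is used only in Lemma~\ref{lem:second}(ii). Does that statement hold for all $n$?

Second, our theorems do not cover real zeros with $\rho<2$, or positive zeros with $\rho<1$. In these ranges the location of the zeros does not by itself provide the curves $\Gamma$.

Third, for $n=2$ the coefficient has completely regular growth, and infinitely many real zeros exclude even integer orders. We do not know whether these finer conclusions hold for $n\ge3$.

\end{document}
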